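\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\w}{\varpi}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\mathcal{C}_c^\infty}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{\textbf{The local Bump-Friedberg $L$-function from the cuspidal case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an irreducible representation $\pi$ of $GL(n,F)$, with $F$ $p$-adic, and its
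Langlands parameter $\phi(\pi)$. Matringe proved that the Euler factor defined by the
Bump-Friedberg integrals of $\pi$ on the line $(s_1,s_2)=(s+1/2,2s)$ is
$L(\phi(\pi),s+1/2)L(\wedge^2\phi(\pi),2s)$. We give a short proof. We deform the cuspidal
support of $\pi$ until its exponents are far apart. Both factors then have simple poles,
and an elementary orbit computation shows that these poles are the same. This determines
the $\gamma$-factor up to a unit, and the theorem follows. The only result on linear
periods that we take from the literature concerns cuspidal representations.
\end{abstract}

\section{Introduction}

The theorem proved here is due to Matringe \cite{M15}, and concerns the integrals of
\cite{BF}. His proof adapts the method of Cogdell and Piatetski-Shapiro \cite{CP}, and
deforms products of discrete series. It needs a classification of distinguished generic
representations, a formula for the $L$-factor as an lcm of exceptional factors of
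derivatives, Bernstein's continuation principle, Shalika functionals on induced
representations, and the list of distinguished discrete series. We keep the idea of
deformation, but apply it to products of cuspidal representations with widely separated
exponents, and none of these five ingredients is then needed. We know of no other proof
that covers all irreducible representations. The sequel \cite{M17} relies on \cite{M15}.
The recent work of Jin, Liu and Sun \cite{JLS}, which also identifies the
$\epsilon$-factor, assumes in the $p$-adic case that the cuspidal support consists of
characters.

Section \ref{prelim} fixes notation and states the general facts that we quote.

Section \ref{dist} starts from the known description of cuspidal representations with a
linear period (Theorem \ref{cusp}). This is the link with the Galois side; in \cite{M15}
the corresponding statement is quoted for all discrete series. We then decide when a product
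of cuspidal representations with large exponents is distinguished (Proposition
\ref{orbits}). This takes the place of the classification in \cite[Section 3]{M15}, which
we neither use nor reprove.

In Section \ref{Lfactors} we establish the properties of the integrals that we need. The
main point is an explicit denominator, valid in families (Proposition \ref{denominator}).
It is square-free when the exponents are far apart, so no order of a pole ever has to be
computed. Proving rationality in families by translations on the torus is a known device,
see \cite{Mo}. The rest of the section consists of shortened forms of arguments from
\cite{JPS}, \cite{M12} and \cite[Section 4]{M15}, given with their proofs.

In Section \ref{comparison} we compare the two factors for separated exponents, and deduce
by Zariski density that the two $\gamma$-factors always agree up to a unit. We recover the
$L$-factor from the $\gamma$-factor by the method of \cite[Sections 8 and 9]{JPS}, which is
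also used in \cite{CP} and \cite{M15}, and by Jo \cite{Jo} to pass from cuspidal
representations to discrete series for the Jacquet-Shalika factor. The result (Theorem
\ref{main}) allows a twist by any character $\alpha$ with $-1/2\leq\re(\alpha)\leq 0$, so it
also contains the inductivity relation of \cite{M15}. The untwisted case is Corollary
\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Groups and characters}

Throughout, $F$ is a finite extension of $\mathbb{Q}_p$, with ring of integers
$\mathfrak{O}$, uniformiser $\w$ and residual cardinality $q=|\w|^{-1}$. An Euler factor is a
function $1/P(q^{-s})$ with $P\in\C[X]$ and $P(0)=1$. We write $f\sim g$ when $f/g$ is a unit
of $\C[q^{\pm s}]$. The group $\mathcal{D}=\C/\frac{2i\pi}{\ln q}\Z$ is identified with the
variety $\C^*$ by $u\mapsto q^{-u}$.

Put $G_n=GL(n,F)$, $K_n=GL(n,\mathfrak{O})$ and $|g|=|\det g|$. For $k\leq n$ we embed $G_k$
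in the upper left corner of $G_n$. Let $B_n=A_nN_n$ be the upper triangular Borel subgroup,
and $P_n=G_{n-1}U_n$ the stabiliser of the row vector $\eta_n=(0,\dots,0,1)$. The elements of
$U_n$ are the $\mathbf{u}(y)=\left(\begin{smallmatrix}I&y\\0&1\end{smallmatrix}\right)$.
A nontrivial character $\theta$ of $F$ gives the character $\theta(\sum_i x_{i,i+1})$ of
$N_n$. Modulus characters are denoted by $\delta$, and $\ind$ is unnormalised compact
induction.

Let $H_n$ be the centraliser of $\e_n=\diag(1,-1,1,\dots)$, and put $X^\sigma=X\cap H_n$ for
$X\subset G_n$. An element of $H_n$ is written $h(g_1,g_2)$, where $g_1$ acts on the
coordinates of odd index and $g_2$ on those of even index. Let $E_n\subset F^n$ be the space of
row vectors supported on the indices congruent to $n$ modulo $2$. Then
$E_n-\{0\}=\eta_nH_n$, and $H_n$ acts on $\sm(E_n)$ by right translation. Put
$\kappa_n(h)=|\det(h_{|E_n})|$. Its restriction to $P_n^\sigma$ is $\delta_{P_n^\sigma}$.

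For a character $\alpha$ of $F^*$, of absolute value $|.|^{\re(\alpha)}$, put
$\chi_\alpha(h(g_1,g_2))=\alpha(\det g_1/\det g_2)$. \emph{From now on $\alpha$ satisfies}
$-1/2\leq\re(\alpha)\leq 0$. The character $\alpha'=\alpha^{-1}|.|^{-1/2}$ satisfies the same
condition. Put $\beta=\alpha|.|^{1/2}$, and
$$\xi_n=\chi_\alpha\ \text{ for $n$ even},\qquad \xi_n=\chi_\beta\ \text{ for $n$ odd}.$$
Define $\xi'_n$ in the same way from $\alpha'$. As $\kappa_n(h(g_1,g_2))$ is $|g_2|$ for $n$
even and $|g_1|$ for $n$ odd, we have
\begin{equation}\label{chars}
\xi_n\kappa_n^{-1}=|.|^{-1/2}\xi_{n-1}\ \text{ on }H_{n-1},\qquad
\xi_n\xi'_n=|.|^{-1/2}\kappa_n\ \text{ on }H_n.
\end{equation}
Comparing the exponents of each diagonal entry, we also find
\begin{equation}\label{torus}
\xi_n\delta_{B_n^\sigma}^{-1}=\chi_\beta\delta_{B_n}^{-1/2}\ \text{ on }A_n.
\end{equation}

Representations are smooth and complex. If a representation $\pi$ of $G_n$, $n\geq1$, has a
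central character $c_\pi$, its \emph{exponent} is $e(\pi)=\re(c_\pi)/n$.

\begin{df}
A representation $\pi$ of $G_n$, $n\geq 1$, is \emph{$\alpha$-distinguished}, or simply
\emph{distinguished}, if $\Hom_{H_n}(\pi,\xi_n^{-1})\neq0$.
\end{df}

The centre of $G_n$ lies in $H_n$. So if $\pi$ has a central character,
\begin{equation}\label{centre}
\pi\text{ distinguished}\ \Longrightarrow\ -1/2\leq e(\pi)\leq0.
\end{equation}

\subsection{Representations of Whittaker type}\label{whittaker}

Cuspidal representations and discrete series are irreducible, but need not be unitary.
Normalised parabolic induction is written as a product. A product
$\pi=\D_1\times\dots\times\D_t$ of discrete series is \emph{of Whittaker type}. It is
\emph{of Langlands type} if $e(\D_1)\geq\dots\geq e(\D_t)$. A representation of Whittaker type
has a nonzero Whittaker functional $\lambda\in\Hom_{N_n}(\pi,\theta)$, unique up to a scalar
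\cite{R}. Its Whittaker functions are the $W_v(g)=\lambda(\pi(g)v)$.

We define $\pi'$ on the space of $\pi$ by $\pi'(g)=|g|^{1/2}\pi({}^tg^{-1})$. Then
$\pi'\simeq\D'_t\times\dots\times\D'_1$, where $\D_i'\simeq|.|^{1/2}\D_i^\vee$ \cite{GK} has
exponent $1/2-e(\D_i)$. We use the following standard facts.

\begin{description}
\item[(W1)] (\cite[4.2]{BZ}, \cite[1.9, 9.3]{Z}.) A discrete series $\D$ is the irreducible
quotient of a product $\rho\times|.|\rho\times\dots\times|.|^{k-1}\rho$ with $\rho$ cuspidal.
A product of cuspidal representations, no two of whose exponents differ by $1$, is
irreducible and does not depend on the order of the factors.

\item[(W2)] (\cite[3.2, 3.5, 4.5]{BZ}, \cite[9.6]{Z}.) Let $\Phi^\pm,\Psi^\pm$ be the
Bernstein-Zelevinsky functors. A representation $\tau$ of $P_{n+1}$ has a filtration with
quotients $(\Phi^+)^j\Psi^+\Psi^-(\Phi^-)^j\tau$, $0\leq j\leq n$, the one with $j=n$ being a
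submodule. The derivatives of $\pi$ are $\pi^{(0)}=\pi$ and
$\pi^{(j)}=\Psi^-(\Phi^-)^{j-1}(\pi_{|P_n})$. The $G_{n-j}$-module $\pi^{(j)}$ is filtered by
the $\D_1^{(a_1)}\times\dots\times\D_t^{(a_t)}$ with $\sum a_i=j$. The nonzero derivatives of
$\D$ are the irreducible quotients of $|.|^i\rho\times\dots\times|.|^{k-1}\rho$ for
$0\leq i\leq k$, the last one being the trivial representation of $G_0$.

\item[(W3)] (\cite[Proposition 9.1]{JPS}.) Let $\pi_1,\pi_2$ be representations of Whittaker
type of $G_{n_1},G_{n_2}$. Given a Whittaker function $W_2$ of $\pi_2$ and
$\varphi\in\sm(F^{n_2})$, some Whittaker function of $\pi_1\times\pi_2$ restricts to
$W_2(g)\varphi(\eta_{n_2}g)|g|^{n_1/2}$ on $G_{n_2}$.
\end{description}

Now let $\pi=\rho_1\times\dots\times\rho_t$, with $\rho_i$ a cuspidal representation of
$G_{n_i}$. The letters $S,T$ denote nonempty subsets of $\{1,\dots,t\}$. We write $\pi_S$ for
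the product of the $\rho_i$ with $i\in S$, and $n_S=\sum_{i\in S}n_i$. By (W2), for $j<n$ the
derivative $\pi^{(j)}$ is filtered by the $\pi_S$ with $n_S=n-j$.

For $u\in\mathcal{D}^t$ put $\pi_u=|.|^{u_1}\rho_1\times\dots\times|.|^{u_t}\rho_t$. Let
$R=\C[q^{\pm u_1},\dots,q^{\pm u_t}]$. Viewing $|.|^{u_i}$ as a character with values in $R^*$,
the same induction gives a smooth $R[G_n]$-module $\Pi$, with specialisation maps
$v\mapsto v_u$ onto the $\pi_u$. Put
$$c_S=\prod_{i\in S}c_{\rho_i}(\w)q^{-n_iu_i}\in R^*,\qquad z_k=\diag(\w I_k,I_{n-k}).$$
The geometric lemma \cite[2.12, 5.2]{BZ} is functorial, hence compatible with the action of
$R$. It gives the following (see also \cite[Section 3]{CP}).

\begin{description}
\item[(W4)] The $(N_n,\theta)$-coinvariants of $\Pi$ are isomorphic to $R$. So $\Pi$ has an
$R$-linear Whittaker functional with values in $R$, which specialises to a nonzero one on
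every $\pi_u$. For $1\leq k<n$, the normalised Jacquet module of $\Pi$ of type $(k,n-k)$ has a
filtration with one quotient for each $S$ such that $n_S=k$, on which $z_k$ acts by $c_S$.
\end{description}

\subsection{The Galois factor}

Let $\phi$ be the local Langlands correspondence, with values in representations of
$W_F\times SL(2,\C)$. If $Sp(k)$ is the irreducible representation of $SL(2,\C)$ of dimension
$k$, the Artin factor of $r\otimes Sp(k)$ is $L(r,s+\frac{k-1}{2})$. For
$\pi=\D_1\times\dots\times\D_t$, put $\phi_i=\phi(\D_i)$, $\phi(\pi)=\bigoplus_i\phi_i$, and
$$L^{gal}(\pi,\alpha,s)=L(\alpha\otimes\phi(\pi),s+1/2)\,L(\wedge^2\phi(\pi),2s).$$
Then
\begin{equation}\label{galproduct}
L^{gal}(\pi,\alpha,s)=\prod_iL^{gal}(\D_i,\alpha,s)\prod_{i<j}L(\phi_i\otimes\phi_j,2s).
\end{equation}

\begin{LM}\label{galois}
\begin{enumerate}
\item The poles of $L^{gal}(\D_i,\alpha,s)$ satisfy $\re(s)\leq-e(\D_i)$. Those of
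$L(\phi_i\otimes\phi_j,2s)$ satisfy $\re(s)\leq-(e(\D_i)+e(\D_j))/2$.
\item Up to a unit, $\gamma^{gal}(\pi,s)=L^{gal}(\pi',\alpha',-s)/L^{gal}(\pi,\alpha,s)$
depends only on the cuspidal support of $\pi$.
\end{enumerate}
\end{LM}
\begin{proof}
The Artin factor of a parameter which is bounded on $W_F$ has no pole with $\re(s)>0$. As
$\re(\alpha)\geq-1/2$, this gives 1. Next, $\gamma^{gal}$ is the product of the ratios
$L(r^\vee,1-z)/L(r,z)$ for $(r,z)=(\alpha\otimes\phi(\pi),s+1/2)$ and $(\wedge^2\phi(\pi),2s)$.
Up to a unit, such a ratio is unchanged when $r$ is pulled back by
$x\mapsto(x,\diag(|x|^{1/2},|x|^{-1/2}))$ to $W_F$. Indeed, for $r=r_0\otimes Sp(k)$ the
resulting product telescopes, because $L(r_0^\vee,-z)\sim L(r_0,z)$. The pull-back of
$\phi(\pi)$ is the sum of the parameters of the cuspidal support, which gives 2.
\end{proof}

\section{Distinguished products of cuspidal representations}\label{dist}

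We take the case of a single factor from the literature.

\begin{thm}\label{cusp}
A cuspidal representation $\rho$ of $G_r$ is $\alpha$-distinguished if and only if
$L^{gal}(\rho,\alpha,s)$ has a pole at $0$.
\end{thm}

For $r=1$ both conditions say that $\rho=\beta^{-1}$. For $r\geq2$ the second says that
$\phi(\rho)$ is symplectic. If $r\geq3$ is odd, neither holds, by \cite{M12} (see
\cite[Theorem 3.1]{M14}). If $r$ is even, each is equivalent to the existence of a Shalika
model. For the second condition this is \cite[Theorem 5.5]{JNQ} together with \cite{He}, or the
cuspidal case of \cite[Theorem 6.1]{M14}. For the first it is \cite[Theorem 5.5]{JNQ} when
$\alpha=1$, and \cite[Proposition 2.1]{M17} in general. None of these results depends on
\cite{M15}, and the last one is not needed for Corollary \ref{final} (see Remark
\ref{unramified}).

For several factors, the usual analysis of orbits is short once the exponents are large.

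\begin{prop}\label{orbits}
There is a constant $C_n\geq1$, depending only on $n$, with the following property. Let
$\pi=\rho_1\times\dots\times\rho_t$ be a product of $t\geq2$ cuspidal representations with
$\sum n_i\leq n$, such that $|e(\pi_S)|>C_n$ for all $S\neq\{1,\dots,t\}$. Then $\pi$ is
distinguished if and only if $t=2$ and $\rho_2\simeq\rho_1^\vee$.
\end{prop}
\begin{proof}
It is enough to treat $\sum n_i=n$. Let $P=MU$ be the standard parabolic subgroup from which
$\pi$ is induced, and $\rho=\rho_1\otimes\dots\otimes\rho_t$.

We first recall why every involution $\e\in G_n$ is $B_n$-conjugate to a signed permutation
matrix (cf.\ \cite{HW}). By the Bruhat decomposition, $B_n\cap\e B_n\e=A\ltimes V$, with $A$ a
$B_n$-conjugate of $A_n$ and $V$ unipotent. We have $\e A\e=xAx^{-1}$ for a unique $x\in V$,
and uniqueness gives $\e x\e=x^{-1}$. So $\e$ normalises $x^{1/2}Ax^{-1/2}$, and is
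$B_n$-conjugate to a monomial matrix. A diagonal conjugation makes its nonzero entries $\pm1$.

Hence $P\backslash G_n/H_n$ has a finite set of representatives $g$ such that
$\e=g\e_ng^{-1}$ is a signed permutation matrix. Suppose that $\pi$ is distinguished. Filter
$\pi_{|H_n}$ by the orbits and apply Frobenius reciprocity. For one such $g$, we get a linear
form $\ell\neq0$ on $\rho$ which transforms under the centraliser $P^\e$ of $\e$ in $P$ by
$$\mu(p)=\delta_{P^\e}(p)\,\delta_P^{-1/2}(p)\,\xi_n^{-1}(g^{-1}pg).$$
This character is trivial on unipotent elements. Let $w$ be the permutation underlying $\e$.

Suppose that $w$ does not send some block $J$ of $M$ into a single block. Take the elementary
matrices $e_{ab}$, with $a,b\in J$, such that $w(a)$ lies in an earlier block than $w(b)$. They
span a space $\mathfrak{n}$ such that $1+\mathfrak{n}$ is the unipotent radical of a proper
parabolic subgroup of $M$. For $X\in\mathfrak{n}$ we have $\e X\e\in\mathrm{Lie}(U)$. So
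$1+X+\e X\e$ is a unipotent element of $P^\e$ with image $1+X$ in $M$. Thus $\ell$ is invariant
under $1+\mathfrak{n}$, which contradicts cuspidality.

So $w$ permutes the blocks. Let $S$ be one of its orbits on them, and let $z$ be the scalar
$\w$ on the blocks in $S$ and $1$ on the others. Then $z\in P^\e$, so $c_{\pi_S}(\w)=\mu(z)$.
There are finitely many triples $(P,\e,S)$ and $\re(\alpha)$ is bounded, so this bounds
$|e(\pi_S)|$ in terms of $n$. If $C_n$ is large, we must have $S=\{1,\dots,t\}$. Thus $t=2$ and
$\e=\left(\begin{smallmatrix}0&a\\a^{-1}&0\end{smallmatrix}\right)$. Then $P^\e$ consists of
the matrices $\diag(axa^{-1},x)$, and all three factors of $\mu$ are trivial. So $\ell$ gives
$\rho_2\simeq\rho_1^\vee$.

Conversely, let $n=2m$ and $\rho_2=\rho_1^\vee$. By (W1) we may assume that $e=e(\rho_1)>C_n$.
Replace $H_n$ by its conjugate $M=G_m\times G_m$. Let $\ell$ be the canonical pairing on
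$\rho_1\otimes\rho_1^\vee$. For a function $f$ in the space of $\pi$, consider the integral over
the open orbit
$$J(f)=\int_{G_m}\ell(f(y(g)))\,\alpha(\det g)\,dg,\qquad
y(g)=\begin{pmatrix}g&0\\g&I_m\end{pmatrix}.$$
Let $g\in K_m\diag(\w^{d_1},\dots,\w^{d_m})K_m$, and put $d=\sum|d_i|$. Write
$y(g)\in\diag(a,b)UK_n$. Then $|a||b|=|g|$, and the maximal minors of the last $m$ rows give
$|b|=\prod\max(1,q^{-d_i})$. So $|a|/|b|=q^{-d}$. As $|.|^{-e}\rho_1$ has bounded coefficients,
the integrand is $O(q^{-(e+m/2-1/2)d})$. The double coset has volume $O(q^{md})$, so $J$
converges absolutely if $C_n\geq m$. The identity
$y(g)\diag(g_1,g_2)=\diag(g_2,g_2)\,y(g_2^{-1}gg_1)$ shows that $J$ transforms by
$\chi_\alpha^{-1}$. Finally $J\neq0$: when $f$ is supported in the open cell $P\cdot{}^tU$, the
function $f\circ y$ can be any element of $\sm(G_m)\otimes\rho$.
\end{proof}

\section{$L$ factors and their poles}\label{Lfactors}

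\subsection{The integrals and their denominators}

Let $\pi$ be a representation of $G_n$ of Whittaker type. For $v\in\pi$ and
$\varphi\in\sm(E_n)$, the Bump-Friedberg integral, normalised as in \cite{M15}, is
$$Z(v,\varphi,s)=\int_{N_n^\sigma\backslash H_n}W_v(h)\,\varphi(\eta_nh)\,\xi_n(h)\,|h|^s\,dh.$$

\begin{prop}\label{denominator}
Let $\pi$ be a product of cuspidal representations, and $\Pi$ as in Section \ref{whittaker}. Put
$$Q=\prod_SQ_S,\qquad Q_S(u,s)=1-c_S(u)\,\xi_{n_S}(\w I_{n_S})\,q^{-n_Ss}.$$
Let $v\in\Pi$ and $\varphi\in\sm(E_n)$. For each $u$, the integral $Z(v_u,\varphi,s)$ converges
absolutely for $\re(s)$ large, and $Q(u,s)Z(v_u,\varphi,s)$ belongs to $R[q^{\pm s}]$.
\end{prop}
\begin{proof}
For $m\in\Z^n$ put $z^m=z_1^{m_1}\cdots z_n^{m_n}$, and put
$y_k=\chi_\beta(z_k)|z_k|^s=\xi_k(\w I_k)q^{-ks}$. By the Iwasawa decomposition of $H_n$,
smoothness and (\ref{torus}), the integral is a finite linear combination of series
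$$\sum_{m\in\Z^n}f(m)\,y_1^{m_1}\cdots y_n^{m_n},\qquad
f(m)=\delta_{B_n}^{-1/2}(z^m)\,W_v(z^m)\,\varphi(\w^{m_n}\eta_n)\in R,$$
in which $(v,\varphi)$ has been replaced by a translate. Let $T_k$ be the shift
$m_k\mapsto m_k+1$. In what follows, bounds on $m_k$ do not depend on the other coordinates.

For $k<n$ and $x$ in the unipotent radical of type $(k,n-k)$, we have
\begin{equation}\label{root}
W_v(z^mx)=\theta(\w^{m_k}x_{k,k+1})\,W_v(z^m).
\end{equation}
Taking $x$ in the stabiliser of $v$, we see that $f(m)=0$ for $m_k\ll0$. By (W4), the vector
$\prod_{n_S=k}(\delta_{B_n}^{-1/2}(z_k)\Pi(z_k)-c_S)v$ vanishes in the Jacquet module, so it is a
finite sum of vectors $\Pi(x)v_1-v_1$. By (\ref{root}) again,
$$\prod_{n_S=k}(T_k-c_S)f\quad\text{vanishes for }m_k\gg0.$$
Both vanishing statements also hold for $k=n$, because $z_n$ acts by $c_{\{1,\dots,t\}}$, and
$\varphi$ has compact support and is constant near $0$.

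It follows that $\prod_S(T_{n_S}-c_S)f$ has finite support. In other words, the series is a
Laurent polynomial in the $y_k$ over $R$, multiplied by the geometric series
$(1-c_Sy_{n_S})^{-1}$ for all $S$. Both assertions follow.
\end{proof}

By (W1), any $\pi$ of Whittaker type is a quotient of a product of cuspidal representations.
The two have the same Whittaker functions, hence the same integrals. So the integrals of $\pi$
are rational in $q^{-s}$, with a common denominator. Translating $(v,\varphi)$ by $h\in H_n$
multiplies them by $\xi_n(h)^{-1}|h|^{-s}$. Therefore they span a fractional ideal $I(\pi)$ of
$\C[q^{\pm s}]$.

\begin{LM}\label{descent}
\begin{enumerate}
\item There are $v$ and $\varphi$ with $\varphi(0)=0$ and $Z(v,\varphi,s)=1$.
\item If $\pi=\pi_1\times\pi_2$, with $\pi_1,\pi_2$ of Whittaker type, then
$I(\pi_2)\subset I(\pi)$.
\end{enumerate}
\end{LM}
\begin{proof}
For $0\leq k<n$ put
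$$Z_k(v,s)=\int_{N_k^\sigma\backslash H_k}W_v(h)\,\xi_k(h)\,|h|^{s-(n-k)/2}\,dh.$$
For $1\leq k\leq n$, let $K$ be a principal congruence subgroup of $G_k$ which fixes $v$, with
$\xi_k$ trivial on $K^\sigma$. Let $\varphi_k\in\sm(F^k)$ be the characteristic function of
$\eta_kK$. The function $\varphi_k(\eta_kh)$ on $H_k$ has support $P_k^\sigma K^\sigma$. As
$\delta_{P_k^\sigma}=\kappa_k$, the first identity in (\ref{chars}) gives
$$\int_{N_k^\sigma\backslash H_k}W_v(h)\,\varphi_k(\eta_kh)\,\xi_k(h)\,|h|^{s-(n-k)/2}\,dh
=c\,Z_{k-1}(v,s),\qquad c>0.$$
If $k=n$, the left side is $Z(v,\varphi_{n|E_n},s)$. If $k<n$, we have
$W_v(g\mathbf{u}(y))=\theta(\eta_kgy)W_v(g)$ for $g\in G_k$ and $\mathbf{u}(y)\in U_{k+1}$. By
Fourier inversion, the left side is then $Z_k(v_1,s)$ for a linear combination $v_1$ of
$U_{k+1}$-translates of $v$. By descending induction, every $Z_k(v,s)$ converges for $\re(s)$
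large and is of the form $Z(v_2,\varphi,s)$ with $\varphi(0)=0$. Since $Z_0(v,s)=\lambda(v)$, this
proves 1. By (W3), every integral of $\pi_2$ is of the form $Z_{n_2}(v,s)$, which proves 2.
\end{proof}

\begin{df}
We denote by $L^{lin}(\pi,\alpha,s)$ the Euler factor which generates $I(\pi)$. An irreducible
representation $\tau$ is the Langlands quotient of a representation $\pi$ of Langlands type,
unique up to isomorphism, and one puts $L^{lin}(\tau,s)=L^{lin}(\pi,1,s)$.
\end{df}

\subsection{Poles and the functional equation}

Put $\B(\pi,\alpha)=\Hom_{H_n}(\pi\otimes\sm(E_n),\xi_n^{-1})$. The form $Z(\cdot,\cdot,s)$
belongs to $\B(|.|^s\pi,\alpha)$ wherever it is regular.

\begin{prop}\label{unique}
Let $\pi$ be of Whittaker type, and suppose that no $\pi^{(j)}$ with $0\leq j<n$ is
distinguished. Then $\dim\B(\pi,\alpha)\leq1$, and $L^{lin}(\pi,\alpha,s)$ is regular at $0$.
\end{prop}
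\begin{proof}
For a representation $\tau$ of $P_{k+1}$, put
$\HH_k(\tau)=\Hom_{P_{k+1}^\sigma}(\tau,|.|^{1/2}\xi_k^{-1})$, the character being trivial on
$U_{k+1}^\sigma$. For representations $\rho$ of $G_k$ and $\tau_1$ of $P_k$, we have
\begin{equation}\label{step}
\HH_k(\Psi^+\rho)=\Hom_{H_k}(\rho,\xi_k^{-1}),\qquad\HH_k(\Phi^+\tau_1)\simeq\HH_{k-1}(\tau_1).
\end{equation}
The first equality holds by definition. For the second, $\Phi^+\tau_1$ is the space
$\ind_{P_k}^{G_k}(|.|^{1/2}\tau_1)$, on which $\mathbf{u}(y)$ acts as multiplication by
$\theta(\eta_kgy)$. Its $U_{k+1}^\sigma$-coinvariants are obtained by restricting functions to
$\{g:\eta_kg\in E_k\}=P_kH_k$, so they form $\ind_{P_k^\sigma}^{H_k}(|.|^{1/2}\tau_1)$. Frobenius
reciprocity gives $\HH_k(\Phi^+\tau_1)\simeq\Hom_{P_k^\sigma}(\tau_1,\kappa_k\xi_k^{-1})$, which
is $\HH_{k-1}(\tau_1)$ by (\ref{chars}).

Let $P_{n+1}$ act on $\tau=|.|^{1/2}\pi\otimes\sm(F^n)$ as follows: $G_n$ acts diagonally, and
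$\mathbf{u}(y)$ multiplies $\varphi(x)$ by $\theta(xy)$. Restriction of functions to $E_n$ embeds
$\B(\pi,\alpha)$ in $\HH_n(\tau)$. Evaluation at $0$ and at $\eta_n$ gives $\Psi^-\tau=\pi$ and
$\Phi^-\tau=\pi_{|P_n}$. So by (W2), $\tau$ is filtered by the $(\Phi^+)^j\Psi^+(\pi^{(j)})$ for
$0\leq j\leq n$, the last one being a submodule
$\tau^\circ\simeq\ind_{N_{n+1}}^{P_{n+1}}\theta$. By (\ref{step}) and the hypothesis, $\HH_n$
vanishes on all the other quotients, and $\HH_n(\tau^\circ)\simeq\C$. Hence restriction to
$\tau^\circ$ is injective on $\B(\pi,\alpha)$, and $\dim\B(\pi,\alpha)\leq1$.

The form $v\otimes\varphi\mapsto\lambda(v)\varphi(\eta_n)$ is a Whittaker functional on $\tau$. On
$\tau^\circ$ it is therefore a multiple of evaluation at the identity. So for
$\sum v_i\otimes\varphi_i\in\tau^\circ$, the function $\sum W_{v_i}(g)\varphi_i(\eta_ng)$ has compact
support modulo $N_n$, and $\sum Z(v_i,\varphi_{i|E_n},s)$ is entire. If $L^{lin}$ had a pole at $0$,
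the leading Laurent coefficient of $Z$ would thus be a nonzero element of $\B(\pi,\alpha)$
vanishing on $\tau^\circ$, which is impossible.
\end{proof}

The Fourier transform on $E_n$ satisfies
$\widehat{h\varphi}=\kappa_n(h)^{-1}\,{}^th^{-1}\widehat\varphi$. By the second identity in
(\ref{chars}), it induces an isomorphism
\begin{equation}\label{fourier}
\B(\pi',\alpha')\simeq\B(\pi,\alpha).
\end{equation}
We write $Z'$ for the integrals attached to $(\pi',\alpha')$.

\begin{cor}\label{FE}
For $\pi$ of Whittaker type, there is $\gamma(\pi,s)\in\C(q^{-s})$ such that
$$Z'(v,\widehat\varphi,-s)=\gamma(\pi,s)Z(v,\varphi,s)$$
for all $v$ and $\varphi$. Moreover $\gamma(\pi,s)\sim L^{lin}(\pi',\alpha',-s)/L^{lin}(\pi,\alpha,s)$.
\end{cor}
\begin{proof}
For $\re(s)$ large, $\dim\B(|.|^s\pi,\alpha)\leq1$ by (W2), (\ref{centre}) and Proposition
\ref{unique}. By (\ref{fourier}), this space contains both $Z(v,\varphi,s)$ and
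$Z'(v,\widehat\varphi,-s)$. Their ratio is rational by Lemma \ref{descent}, so the identity extends
to all $s$. The last assertion follows by taking the span of each side.
\end{proof}

\begin{cor}\label{pole}
Let $\pi$ be of Whittaker type and $\alpha$-distinguished. If no $(\pi')^{(j)}$ with $0\leq j<n$ is
$\alpha'$-distinguished, then $L^{lin}(\pi,\alpha,s)$ has a pole at $0$.
\end{cor}
\begin{proof}
Let $0\neq\ell\in\Hom_{H_n}(\pi,\xi_n^{-1})$. By (\ref{fourier}) and Proposition \ref{unique},
$\B(\pi,\alpha)$ is spanned by $v\otimes\varphi\mapsto\ell(v)\varphi(0)$. If there were no pole,
$Z(\cdot,\cdot,0)$ would be a multiple of this form, contrary to part 1 of Lemma \ref{descent}.
\end{proof}

\begin{rem}\label{unramified}
For $r$ even and $\alpha=|.|^z$, Theorem \ref{cusp} follows from its case $\alpha=1$. We may assume
that $c_\rho=1$. The Whittaker functions of $\rho$ have compact support modulo $F^*N_r$. So
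$\ell_z(v)=\int_{F^*N_r^\sigma\backslash H_r}W_v(h)\chi_{|.|^z}(h)\,dh$ is entire in $z$, and the polar
part of $Z(v,\varphi,s)$ at $0$ is proportional to $\ell_z(v)\varphi(0)/s$. Suppose that $\rho$ is
distinguished for one $z$. As $e(\rho')=1/2$, Corollary \ref{pole} gives $\ell_z\neq0$. The first
nonzero Taylor coefficient of $z\mapsto\ell_z$ at any other point shows that $\rho$ is
distinguished there too.
\end{rem}

\section{Comparison of the Rankin-Selberg factor with the Galois factor}\label{comparison}

\subsection{The equality for separated exponents}

\begin{df}
A representation $\pi=\rho_1\times\dots\times\rho_t$ of $G_n$, with the $\rho_i$ cuspidal, is
\emph{separated} if $|e(\pi_S)-e(\pi_T)|>C_n+1$ whenever $S\neq T$.
\end{df}

\begin{prop}\label{separated}
If $\pi$ is separated, then $L^{lin}(\pi,\alpha,s)=L^{gal}(\pi,\alpha,s)$.
\end{prop}
\begin{proof}
Write (\ref{galproduct}) as $L^{gal}=\prod_SL_S$, where $L_{\{i\}}=L^{gal}(\rho_i,\alpha,s)$,
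$L_{\{i,j\}}=L(\phi_i\otimes\phi_j,2s)$, and $L_S=1$ for $|S|\geq3$. By Schur's lemma, each $L_S$ has
simple poles, and $s_0$ is a pole of $L_{\{i,j\}}$ if and only if
$|.|^{s_0}\rho_j\simeq(|.|^{s_0}\rho_i)^\vee$. We claim that
\begin{equation}\label{criterion}
s_0\text{ is a pole of }L_S\iff|.|^{s_0}\pi_S\text{ is distinguished}.
\end{equation}
For $|S|=1$ this is Theorem \ref{cusp}. For $|S|\geq2$, either side puts $s_0$ in the strip
$$\Omega_S=\{s:-1/2\leq\re(s)+e(\pi_S)\leq0\}.$$
By separation, Proposition \ref{orbits} then applies to $|.|^{s_0}\pi_S$, and the claim follows.

The poles of $L_S$ and the zeros of $Q_S(0,s)$ are simple and lie in $\Omega_S$, and the strips
are disjoint. So $L^{gal}$ has simple poles, and by Proposition \ref{denominator} so does
$L^{lin}$. It remains to see that they have the same poles.

Let $s_0$ be a pole of $L^{lin}$. By Proposition \ref{unique}, some $|.|^{s_0}\pi^{(j)}$ with $j<n$
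is distinguished, hence so is some $|.|^{s_0}\pi_S$. By (\ref{criterion}), $s_0$ is a pole of
$L^{gal}$.

Conversely, let $s_0$ be a pole of $L_S$, so that $|.|^{s_0}\pi_S$ is distinguished. The derivatives
of $(|.|^{s_0}\pi_S)'$ of order less than $n_S$ are filtered by the $(|.|^{s_0}\pi_T)'$ with
$T\subset S$. For $T=S$ the exponent of this representation lies in $[1/2,1]$, and for $T\neq S$ it
differs from that number by more than $2$. By (\ref{centre}), none of them is
$\alpha'$-distinguished. So $s_0$ is a pole of $L^{lin}(\pi_S,\alpha,s)$ by Corollary \ref{pole}. By
(W1) we may move the factors of $\pi_S$ to the end of $\pi$. Part 2 of Lemma \ref{descent} then
shows that $s_0$ is a pole of $L^{lin}(\pi,\alpha,s)$.
\end{proof}

\subsection{The equality of $\gamma$-factors up to a unit}

Put $D(\pi,\alpha,s)=L^{lin}(\pi,\alpha,s)/L^{gal}(\pi,\alpha,s)$. Being a quotient of Euler factors,
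it equals $1$ as soon as it has neither zeros nor poles.

\begin{prop}\label{gamma}
For every $\pi$ of Whittaker type, $D(\pi,\alpha,s)\sim D(\pi',\alpha',-s)$.
\end{prop}
\begin{proof}
By Corollary \ref{FE}, we must show that $\gamma(\pi,s)\sim\gamma^{gal}(\pi,s)$. Write $\pi$ as a
quotient of a product $\Sigma$ of cuspidal representations. The same map makes $\pi'$ a quotient of
$\Sigma'$, so $\gamma(\pi,s)\sim\gamma(\Sigma,s)$. By part 2 of Lemma \ref{galois}, we may therefore
assume that $\pi=\rho_1\times\dots\times\rho_t$ with the $\rho_i$ cuspidal.

Choose $v\in\Pi$ and $\varphi$ with $Z(v_0,\varphi,s)\neq0$. Let $Q'$ be the denominator which
Proposition \ref{denominator} gives for $Z'(v_u,\widehat\varphi,-s)$. Then
$$A_u=\frac{QQ'\,Z'(v_u,\widehat\varphi,-s)}{L^{gal}((\pi_u)',\alpha',-s)},\qquad
B_u=\frac{QQ'\,Z(v_u,\varphi,s)}{L^{gal}(\pi_u,\alpha,s)}$$
define elements of $R[q^{\pm s}]$, say of degree at most $N$ in $q^s$ and in $q^{-s}$. For every $u$,
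$$A_u=\frac{\gamma(\pi_u,s)}{\gamma^{gal}(\pi_u,s)}\,B_u.$$
Let $Y$ be the set of $u\in\mathcal{D}^t$ such that $A_u$ and $q^{ds}B_u$ are linearly dependent over
$\C$ for some integer $d$ with $|d|\leq2N$. It is Zariski closed. By Proposition \ref{separated},
applied to $(\pi_u,\alpha)$ and to $((\pi_u)',\alpha')$, it contains every $u$ for which $\pi_u$ is
separated. The differences $e((\pi_u)_S)-e((\pi_u)_T)$, $S\neq T$, are nonconstant affine functions
of $\re(u)$. So these $u$ form a nonempty open set for the complex topology, and
$Y=\mathcal{D}^t$. As $A_0$ and $B_0$ are nonzero, $0\in Y$ means that $A_0\sim B_0$.
\end{proof}

\subsection{The equality for irreducible representations}

\begin{LM}\label{nopole}
Let $\pi=\D_1\times\dots\times\D_t$ be of Whittaker type.
\begin{enumerate}
\item If the $\D_i$ all have the same exponent $e$, then $D(\pi,\alpha,s)=1$.
\item In general, $D(\pi,\alpha,s)$ has no pole.
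\end{enumerate}
\end{LM}
\begin{proof}
1. By (W2), the $\pi^{(j)}$ with $j<n$ are filtered by representations of exponent at least $e$. By
(\ref{centre}) and Proposition \ref{unique}, the poles of $L^{lin}(\pi,\alpha,s)$ satisfy
$\re(s)\leq-e$. By Lemma \ref{galois}, so do all zeros and poles of $D(\pi,\alpha,s)$. In the same way,
those of $D(\pi',\alpha',-s)$ satisfy $\re(s)\geq1/2-e$. By Proposition \ref{gamma} there are none.

2. Put $\pi_u=|.|^{u_1}\D_1\times\dots\times|.|^{u_t}\D_t$ and $R=\C[\mathcal{D}^t]$. Apply
Proposition \ref{denominator} to a product of cuspidal representations with quotient $\pi$, giving
the same parameter $u_i$ to all the factors which come from $\D_i$. Every integral of $\pi$ is then
the value at $u=0$ of a family $Z_u(s)$ of integrals of the $\pi_u$, such that
$$Z_u(s)/L^{gal}(\pi_u,\alpha,s)=q^{ds}A(u,s)/Q(u,s),\qquad A,Q\in R[q^{-s}],\quad d\in\Z.$$
Here $Q$ has constant term $1$ and its leading coefficient is a unit of $R$. So we can divide $A$ by
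$Q$ in $R[q^{-s}]$. By part 1, the remainder vanishes when $\re(u_i)=-e(\D_i)$ for all $i$. These $u$
are Zariski dense, so the remainder is zero. Taking $u=0$ gives
$I(\pi)\subset L^{gal}(\pi,\alpha,s)\C[q^{\pm s}]$.
\end{proof}

\begin{thm}\label{main}
Let $\pi$ be a representation of $G_n$ of Langlands type, and let $-1/2\leq\re(\alpha)\leq0$. Then
$$L^{lin}(\pi,\alpha,s)=L(\alpha\otimes\phi(\pi),s+1/2)\,L(\wedge^2\phi(\pi),2s).$$
\end{thm}
\begin{proof}
Write $\pi=\D_1\times\dots\times\D_t$, with exponents $e_1\geq\dots\geq e_t$. We use induction on $t$,
for all $\alpha$ at once. Lemma \ref{nopole} settles the case $t=1$, and for $t\geq2$ it leaves us to
show that $D(\pi,\alpha,s)$ has no zero.

Put $\pi_2=\D_2\times\dots\times\D_t$. By Lemma \ref{descent} and the induction hypothesis,
$L^{lin}(\pi,\alpha,s)/L^{gal}(\pi_2,\alpha,s)$ is an Euler factor, and so has no zero. By
(\ref{galproduct}), a zero of $D(\pi,\alpha,s)$ is therefore a pole of
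$$L^{gal}(\D_1,\alpha,s)\prod_{j\geq2}L(\phi_1\otimes\phi_j,2s).$$
By Lemma \ref{galois}, it satisfies $\re(s)\leq-(e_1+e_t)/2$. Now $\pi'$ is also of Langlands type,
with exponents $1/2-e_t\geq\dots\geq1/2-e_1$. The same argument shows that a zero of
$D(\pi',\alpha',-s)$ satisfies $\re(s)\geq1/2-(e_1+e_t)/2$. The two functions have the same zeros by
Proposition \ref{gamma}, so they have none.
\end{proof}

The Langlands quotient of $\pi$ has parameter $\phi(\pi)$. Taking $\alpha=1$, we obtain Matringe's
theorem.

\begin{cor}\label{final}
Every irreducible representation $\tau$ of $G_n$ satisfies
$$L^{lin}(\tau,s)=L(\phi(\tau),s+1/2)\,L(\wedge^2\phi(\tau),2s).$$
\end{cor}

\end{document}
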